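\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{step}{Step}
\newcommand{\one}{\mathbf{1}}

\title{Queue Jumping in Auctions With a Strong Bidder:\\ A Short Proof of Approximate Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a tournament auction, $N$ weak bidders submit binding bids, and the highest of them meets one strong bidder in a second-price contest. Anderlini and Kim showed that the revenue approaches the optimum when the strong bidder's value concentrates at a point above all weak values and low values lose their probability slowly enough.

We derive this theorem from one inequality, obtained by adding up the weak bidders' incentives to jump to a common fixed bid. The argument uses no property of the bidding functions. It therefore applies to every equilibrium in which the strong bidder is truthful, including asymmetric and mixed ones, and it gives an explicit revenue bound.

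We also give a short proof that an equilibrium exists. When the unknown is the bidder's payoff rather than his bid, the equilibrium differential equation has no singularity and Peano's theorem applies directly.

\medskip
\noindent\textsc{Keywords}: Tournament Auction, Strong Bidder, Upward Deviations.

\noindent\textsc{JEL Classification}: C72, D44, D82.
\end{abstract}

\section{Introduction}\label{sec:intro}

The optimal auction of \citet{Myerson} (henceforth OA) has to be tuned to the distributions of the bidders' values. \citet{AKa} identify a setting in which the seller can do almost as well with no tuning at all. In their tournament auction (henceforth TA), $N\geq 2$ weak bidders compete for a place in a second-price contest against a strong bidder, and the winner among them is held to his bid. Suppose that the strong bidder's value concentrates at a point $k$ above every weak value, and that a condition on its lower tail holds. Their main theorem says that the TA's expected revenue then converges to $k$, as does that of the OA.

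We give a simpler proof. Fix a bid $c<k$, and let $m(c)$ be the mean of the strong bidder's value given that it is below $c$. We show that, in any equilibrium in which all the weak bids can fall below $c$,
\[
E[\,\text{second highest weak value}\mid \text{all weak bids are below } c\,]\;\leq\;N\,m(c).
\]
The tail condition makes $m(c)$ vanish in the limit. The second highest value is rarely near zero, so the weak bids are rarely all below $c$. The revenue is then at least $c$ with probability close to one, and the theorem follows.

A statement about equilibrium revenue also needs an equilibrium, and constructing one takes up most of the appendix of \citet{AKa}. We shorten this part too. Nothing from their paper is assumed, and the only outside result we use beyond elementary calculus and probability is Peano's existence theorem.

\section{Jumping the Queue}\label{sec:example}

The idea is easiest to see in the two-point example of \citet{AKa}, which we use only as motivation. The strong bidder's value is $k$ with probability $p\in(0,1)$ and $0$ otherwise, and he bids it.

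Fix $c\in(0,k)$. A weak bidder who bids at most $c$ can obtain the object only when the strong bid is $0$, and then he pays nothing. Raising a lower bid to $c$ is therefore free, and it puts him ahead of every rival who bids less than $c$.

Suppose that with positive probability all the weak bids are below $c$. Whenever this happens, someone is eliminated who could have jumped to the front of the queue at no cost. This cannot be an equilibrium. Hence the highest weak bid is almost surely at least $k$. We did not need to know who bids what, only that somebody loses.

In the smooth model the jump is not free, but the expected price it entails, given that the object is won, is only $m(c)$. So a low first-stage contest can survive only if its losers have very low values.

\section{Outline}\label{sec:outline}

Section \ref{sec:lit} compares our argument with earlier work, and Section \ref{sec:model} sets out the model. Section \ref{sec:prelim} states the existence result and the queue jumping inequality. The main theorem is in Section \ref{sec:main}. Section \ref{sec:assumptions} closes with two comments on the assumptions. The three propositions are proved in the Appendix, whose equations carry the prefix ``A.''

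\section{Relation to the Literature}\label{sec:lit}

The TA was introduced by \citet{AKb,AKc}, who found that the weak bidders bid above their values. The theorem we reprove is Proposition 6 (``Tournament Auction Revenue'') of \citet{AKa}. We know of no earlier proof other than theirs.

They work with symmetric, strictly increasing equilibria, relying on their earlier paper for strict monotonicity. They show that the bid of each positive type converges to $k$, in three steps that bound the bids from above, compare pairs of types along nested subsequences, and eliminate a possible exceptional type. The economic force in our proof is the one in their comparison of types: imitating a higher bid below $k$ costs almost nothing. The observation that the tail condition sends $m(c)$ to zero is also theirs, and we pass from bids to revenue much as they do. What changes is that we deviate to a fixed number and add up over bidders. This removes the three steps, together with any need for symmetry or monotonicity.

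That device comes from the study of first-price auctions. \citet{BBM} bound the distribution of the winning bid by aggregating ``uniform upward deviations,'' in which every bid below a threshold is raised to the threshold. \citet{Agrawal} sums the same deviations to compare revenue with the second highest value in approximate correlated equilibria, extending a result of \citet{FLN}. The point specific to the TA is that the probability of beating the strong bidder, which tends to zero, cancels from the resulting inequality.

For existence, \citet{AKa} solve the first-order condition for the bidding function, which is singular at the lowest type. They construct a local solution in nine sub-steps using Schauder's theorem, and then extend it. We solve the envelope equation for the payoff instead. The envelope formula, and the use of convexity to verify incentives, are standard since \citet{Myerson}.

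\section{Model}\label{sec:model}

The assumptions are those of \citet{AKa}.

\subsection{Baseline Model}\label{sub:baseline}

There is one object. Weak bidders $i=1,\dots,N$, with $N\geq2$, have private values $v_i$ drawn from a distribution $F$ with a continuous, strictly positive density on $[0,\bar v]$. We write $v_{2:N}$ for the second highest of these. The strong bidder has a private value $w$ drawn from a distribution $G$ with a continuous, strictly positive density $g$ on $[0,\bar w]$.\footnote{\citet{AKa} also take $g$ to be continuously differentiable. We do not need this.} All values are independent, and $E[w]\geq\bar v$.

Everyone submits one sealed nonnegative bid. The weak bidder $i^*$ with the highest bid, $B=\max_{i\leq N}b_i$, advances to the second stage. There the higher of $B$ and the strong bid wins the object and pays the lower. Ties are settled by lottery.

\subsection{Convergence}\label{sub:convergence}

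Keep $N$, $F$ and $\bar w$ fixed, and let $w_l\sim G_l$, $l=1,2,\dots$, each be as in Subsection \ref{sub:baseline}. We assume that
\begin{equation}\label{eq:conv}
w_l\xrightarrow{d}k>\bar v
\end{equation}
and that
\begin{equation}\label{eq:tail}
\lim_{l\to\infty}\frac{G_l(c_2)-G_l(c_1)}{G_l(c_2)}=0\qquad\text{for all } 0<c_1<c_2<k.
\end{equation}
Condition (\ref{eq:tail}) says that when $w_l$ falls well short of $k$, it is very likely to be near zero.

\section{Preliminary Results}\label{sec:prelim}

As in \citet{AKa}, the strong bidder follows his weakly dominant strategy and bids $w$. The revenue is then $\min\{B,w\}$. By an \emph{equilibrium} we mean any Bayes--Nash equilibrium with this property. The weak bidders' strategies may be mixed and may differ from one another.

Let $p_i(b)$ be the probability that weak bidder $i$ advances if he bids $b$, given his rivals' strategies. With value $v$, his expected payoff is $p_i(b)\,h(v,b)$, where
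\begin{equation}\label{eq:h}
h(v,b)=\int_0^b(v-w)\,dG(w).
\end{equation}
In equilibrium, $b_i$ almost surely maximizes $p_i(\cdot)\,h(v_i,\cdot)$. For $c>0$ let $m(c)=E[w\mid w\leq c]$, so that $h(v,c)=G(c)\,[v-m(c)]$.

\begin{proposition}[Existence]\label{prop:exist}
The TA has a symmetric equilibrium in pure strategies. Its bidding function $b(\cdot)$ is continuous and strictly increasing, and $b(v)>v$ for all $v\in(0,\bar v]$.
\end{proposition}

Proposition \ref{prop:exist} serves only to ensure that what follows is not vacuous. The revenue result rests on the next proposition alone.

\begin{proposition}[Queue Jumping]\label{prop:jump}
In every equilibrium, and for every $c>0$,
\begin{equation}\label{eq:jump}
E\big[v_{2:N}\,\one\{B<c\}\big]\;\leq\;N\,m(c)\,\Pr(B<c).
\end{equation}
Consequently,
\begin{equation}\label{eq:prob}
\Pr(B<c)\;\leq\;2\,\Pr\big(v_{2:N}<2N\,m(c)\big).
\end{equation}
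\end{proposition}

The left side of (\ref{eq:jump}) is a lower bound on the value that eliminated bidders could capture by jumping to $c$. The right side is an upper bound on what the jumps would cost. Both are measured conditional on $w\leq c$, so it does not matter how unlikely that event is.

\section{Approximate Optimality of the Tournament Auction}\label{sec:main}

For each $l$, select any equilibrium of the TA and let $R_l^{TA}$ be its expected revenue. Let $R_l^{OA}$ be the expected revenue of the OA, that is, the most the seller can obtain in an equilibrium of any mechanism that gives every type of every bidder a nonnegative expected payoff.

\begin{proposition}[Approximate Optimality]\label{prop:main}
Under (\ref{eq:conv}) and (\ref{eq:tail}), for every selection of equilibria,
\[
\lim_{l\to\infty}R_l^{TA}\;=\;\lim_{l\to\infty}R_l^{OA}\;=\;k.
\]
\end{proposition}

Selecting symmetric increasing equilibria gives Propositions 5 and 6 of \citet{AKa}. The proof also gives a guarantee before the limit is reached. With $m_l(c)=E[w_l\mid w_l\leq c]$, every equilibrium satisfies
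\begin{equation}\label{eq:bound}
R_l^{TA}\;\geq\;c\,\Big[1-G_l(c)-2\Pr\big(v_{2:N}<2N\,m_l(c)\big)\Big]\qquad\text{for all } c>0.
\end{equation}
For $c<k$, condition (\ref{eq:conv}) removes the first error term in (\ref{eq:bound}), and condition (\ref{eq:tail}) removes the second.

\section{The Role of the Assumptions}\label{sec:assumptions}

We end with two comments, neither of which is needed for Proposition \ref{prop:main}. Both use a ceiling on bids. Suppose that $d>\bar v$ and $h(\bar v,d)<0$. Then $h(v,b)\leq h(\bar v,d)<0$ for all $v\leq\bar v$ and $b\geq d$. Such a bid is worse than bidding $0$ unless it has no chance of advancing. Hence $B<d$ almost surely in every equilibrium, and the revenue is below $d$.

First, we have taken $\bar w$ to be the same for all $l$, as \citet{AKa} do when they bound $R_l^{OA}$. The conclusion $R_l^{TA}\to k$ does not depend on this. Our lower bound on revenue makes no use of it. For the upper bound, take any $d>k$. By (\ref{eq:conv}), $E[(\bar v-w_l)\one\{w_l\leq d\}]\to\bar v-k<0$, so the ceiling gives $R_l^{TA}\leq d$ for large $l$.

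Second, (\ref{eq:tail}) cannot simply be dropped. Take $2\bar v<d<k<\bar w$. Let $G_l$ put weight $1/l$ on the uniform distribution on $[0,\bar w]$, and the rest on a smooth density that vanishes below $d$ and concentrates at $k$. Then (\ref{eq:conv}) holds, as do the baseline assumptions for large $l$. But $h(\bar v,d)=d(\bar v-d/2)/(l\bar w)<0$, so the revenue stays below $d$. Here jumping the queue never becomes cheap, and the weak bidders do not drive the price up to $k$.

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A.\arabic{section}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\section{The Proof of Proposition \ref{prop:exist}}

We use Peano's theorem in the following form \citep[Chapter II, Theorem 2.1]{Hartman}. \emph{If $\Psi:[0,\bar v]\times\mathbb{R}\to\mathbb{R}$ is continuous and bounded, then there is a continuously differentiable $U:[0,\bar v]\to\mathbb{R}$ with $U(0)=0$ and $U'(v)=\Psi(v,U(v))$ for all $v$.}

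Let $Q=F^{N-1}$, and note that $Q>0$ and $Q'>0$ on $(0,\bar v]$. By (\ref{eq:h}), the partial derivatives of $h$ are $h_v=G(b)$ and $h_b=(v-b)g(b)$.

\begin{step}
There are functions $U$ and $b$, with $U(0)=0$, such that for all $v\in(0,\bar v]$
\begin{equation}\label{eq:env}
U'(v)=Q(v)\,G(b(v)),\qquad U(v)=Q(v)\,h(v,b(v))>0,\qquad v<b(v)<\bar w.
\end{equation}
\end{step}

On $[v,\bar w]$, the function $h(v,\cdot)$ decreases strictly from $h(v,v)$ to $h(v,\bar w)=v-E[w]\leq0$. For $y\in\mathbb{R}$, let $\beta(v,y)$ be the unique point of $[v,\bar w]$ at which $h(v,\cdot)$ equals $y$ truncated to the interval $[h(v,\bar w),h(v,v)]$. The function $\beta$ is bounded and has a closed graph, so it is continuous. Put
\[
\Psi(v,u)=Q(v)\,G\big(\beta(v,u/Q(v))\big)\quad\text{for } v>0,\qquad \Psi(0,u)=0.
\]
Since $0\leq\Psi(v,u)\leq Q(v)$, this function is bounded, and it is continuous even at $v=0$. Take $U$ from Peano's theorem, and set $b(v)=\beta(v,U(v)/Q(v))$ for $v>0$.

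The first equation in (\ref{eq:env}) holds by construction. It gives $U'>0$, and so $U>0$, on $(0,\bar v]$. The rest of (\ref{eq:env}) follows if the truncation never binds, for which it now suffices that
\[
D(v)\equiv U(v)-Q(v)\,h(v,v)<0\qquad\text{for all } v\in(0,\bar v].
\]
If this fails then, since $D(0)=0$, the maximum of $D$ on $[0,\bar v]$ is attained at some $v>0$ with $D(v)\geq0$. There $b(v)=v$, so $D'(v)=-Q'(v)\,h(v,v)<0$. But then $D$ is larger just to the left of $v$, a contradiction.

\begin{step}
With $b(0)=0$, the function $b$ is continuous and strictly increasing.
\end{step}

It is continuous on $(0,\bar v]$ because $\beta$ is. Since $h_b(v,b(v))\neq0$, the implicit function theorem makes it differentiable on $(0,\bar v)$. Differentiating the second equation in (\ref{eq:env}) and subtracting the first gives
\[
Q(v)\,[b(v)-v]\,g(b(v))\,b'(v)=Q'(v)\,h(v,b(v))>0,
\]
so $b'>0$. Letting $v\downarrow0$ in $h(v,b(v))>0$ gives $h(0,b(0+))\geq0$, which forces $b(0+)=0$.

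\begin{step}
Bidding according to $b$ is an equilibrium.
\end{step}

The function $U$ is convex, because $U'=Q\cdot G(b)$ is increasing. Suppose that the other weak bidders use $b$. By Step 2, every bid in $[0,b(\bar v)]$ equals $b(t)$ for some $t$, and it advances with probability $Q(t)$. It gives type $v$ the payoff
\[
Q(t)\,h(v,b(t))=U(t)+(v-t)\,U'(t)\leq U(v),
\]
with equality at $t=v$. A bid above $b(\bar v)$ does no better than $b(\bar v)$, since both advance with probability one and $h(v,\cdot)$ is nonincreasing beyond $v$. \qed

\section{The Proof of Proposition \ref{prop:jump}}

Write $m=m(c)$, and let $q_i$ be the probability that all of $i$'s weak rivals bid below $c$. Suppose that a bid $b<c$ is optimal for bidder $i$ with value $v$. Then
\begin{equation}\label{eq:dev}
p_i(b)\,G(c)\,v\;\geq\;p_i(b)\,h(v,b)\;\geq\;q_i\,G(c)\,(v-m).
\end{equation}
The first inequality holds because $h(v,b)\leq vG(b)\leq vG(c)$. The second holds because he could instead bid $c$, which advances with probability at least $q_i$, if $v\geq m$, and could bid $0$ if $v<m$. Cancelling $G(c)>0$ gives
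\begin{equation}\label{eq:cancel}
[\,q_i-p_i(b)\,]\,v\;\leq\;q_i\,m.
\end{equation}

The bid $b$ can advance only if all the weak rivals bid below $c$. So $q_i-p_i(b)$ is the probability that they all do and $i$ is nevertheless eliminated. Evaluate (\ref{eq:cancel}) at $(v_i,b_i)$, multiply by $\one\{b_i<c\}$, and take expectations. Since $(v_i,b_i)$ is independent of the rivals' bids,
\[
E\big[v_i\,\one\{B<c,\ i\neq i^*\}\big]\;\leq\;m\,\Pr(B<c).
\]
Now sum over $i$. At least one of the two highest valuers is eliminated, so $\sum_{i\neq i^*}v_i\geq v_{2:N}$. This proves (\ref{eq:jump}).

If $\Pr(B<c)>0$, then (\ref{eq:jump}) and Markov's inequality give $\Pr(v_{2:N}<2Nm\mid B<c)\geq1/2$. This implies (\ref{eq:prob}), which is trivial if $\Pr(B<c)=0$. \qed

\section{The Proof of Proposition \ref{prop:main}}

The revenue is at least $c$ unless $w_l<c$ or $B<c$, so (\ref{eq:prob}) gives (\ref{eq:bound}). Fix $c\in(0,k)$. For every $\varepsilon\in(0,c)$,
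\[
m_l(c)\;\leq\;\varepsilon+c\,\frac{G_l(c)-G_l(\varepsilon)}{G_l(c)},
\]
so $m_l(c)\to0$ by (\ref{eq:tail}). Also $G_l(c)\to0$ by (\ref{eq:conv}), and $v_{2:N}>0$ almost surely. The right side of (\ref{eq:bound}) therefore tends to $c$. As $c<k$ was arbitrary, $\liminf_l R_l^{TA}\geq k$.

Every bidder in the TA can secure a payoff of zero by bidding $0$, so $R_l^{TA}\leq R_l^{OA}$. When the bidders' expected payoffs are nonnegative, expected revenue cannot exceed the expected highest value. Hence
\[
R_l^{TA}\;\leq\;R_l^{OA}\;\leq\;E\big[\max\{\bar v,w_l\}\big]\;\longrightarrow\;k,
\]
where the limit follows from (\ref{eq:conv}) and $w_l\leq\bar w$. \qed

\end{document}
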